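# A short proof that dominated nonlinear expectations are g-expectations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cohen proved that, on a filtered probability space with separable $L^2$, every dominated, translation-invariant, filtration-consistent nonlinear expectation is a $g$-expectation. We give a short proof of the full theorem, allowing random drivers, infinitely many discontinuous martingales and a clock with atoms. The drift of a nonlinear martingale comes from the Riesz representation theorem. Drifts are compared using strict monotonicity, and the driver is given by McShane's extension formula. We use no Doob–Meyer decomposition, penalisation, comparison theorem, change of measure, crossing inequality or Itô formula.

## 1. Introduction

### Previous results

Coquet, Hu, Mémin and Peng [4] proved the representation theorem in a Brownian filtration. Royer [13] added Poisson jumps. Cohen [2] proved it for general filtrations, answering a question in [4]. Other Brownian versions treat drivers depending on $y$ [11], quadratic drivers [9, 15] and uniformly continuous drivers [16]. The recent characterisation of Lipschitz BSDEs by acceptance sets [8] obtains its driver by invoking [11].

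The established method, due to [4], rests on Peng's nonlinear Doob–Meyer decomposition [12]. In [2] that decomposition is proved twice by penalisation, first for $g$-expectations and then for the unknown expectation. This requires a comparison theorem with jumps, crossing inequalities, and two additional existence theorems for the penalised equations.

Two later works bear on simplifying this argument. Bouchard, Possamaï and Tan [1] give another route to the decomposition of $g$-supermartingales in general filtrations, which is one of its ingredients. Zheng [14, Corollary 4.7] gives a simple proof of the theorem of [4] when the filtration is Brownian and the driver is deterministic. To my knowledge, [2] remains the only proof of the theorem in its full generality.

### What is new

The contribution is the proof, which makes the following replacements.

| Task | Method in [2] | Method here |
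|---|---|---|
| Find the drift of $\mathcal E(Q\mid\mathcal F_t)$ | Crossing inequalities, comparison theorem, penalised BSDEs, first nonlinear Doob–Meyer theorem | A telescoping sum and the Riesz theorem |
| Compare two drifts | The same decomposition, applied to differences | Strict monotonicity, tested on one predictable set |
| Construct the driver | Penalised equations under $\mathcal E$, second nonlinear Doob–Meyer theorem | The explicit formula (11) |

We use the martingale representation theorem, which is needed to state the result. Otherwise we need only elementary $L^2$ martingale theory, the contraction principle, the Riesz theorem in Hilbert space and the monotone class theorem. We also prove the existence and uniqueness of the BSDE solutions that appear in the statement.

The proof does not use Cohen's restriction on the jumps of the dominating BSDE, so that hypothesis can be dropped.

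Several ideas are borrowed. The conclusions of Steps 1 and 2 below are intermediate results of [4, 2], proved there differently. The pasting argument in fact (C) also occurs in those papers. Obtaining a drift from a functional on predictable step processes goes back to Doléans [6]. Formula (11) is McShane's [10]. The existence result in Section 3 is a special case of [3], proved with exponential weights as in [7].

## 2. Setting and statement

Let $(\Omega,\mathcal F,(\mathcal F_t)_{t\in[0,T]},\mathbb P)$ satisfy the usual conditions, with $\mathcal F_0$ trivial and $L^2=L^2(\mathcal F_T)$ separable. Write $\|\cdot\|$ for the norm of $L^2$, and $\mathbb E_t=\mathbb E[\,\cdot\mid\mathcal F_t]$.

The clock $\mu$ is a deterministic, finite, nondecreasing, right-continuous function, normalised by $\mu_0=0$. Integrals $\int_s^t$ are over $(s,t]$. Let $\nu=\mathbb P\otimes d\mu$ on the predictable $\sigma$-field $\mathcal P$ of $\Omega\times(0,T]$. The abbreviation "a.e." refers to $\nu$, and $\|\cdot\|_\nu$ is the norm of $L^2(\mathcal P,\nu)$. Put $J(a)=\int_0^Ta\,d\mu$. By Cauchy–Schwarz,
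$$\|J(1_{(s,t]}a)\|\le\sqrt{\mu_t-\mu_s}\,\|a\|_\nu. \tag{1}$$

**Martingale representation** (Davis and Varaiya [5]). There are strongly orthogonal square-integrable martingales $M^1,M^2,\dots$, some possibly zero, with the following property. Let $H$ be the Hilbert space of predictable $\mathbb R^{\mathbb N}$-valued processes $Z$ with
$$\|Z\|_H^2=\sum_i\mathbb E\int_0^T(Z^i)^2\,d\langle M^i\rangle<\infty .$$
Then $I(Z)=\int_0^TZ\,dM=\sum_i\int_0^TZ^i\,dM^i$ is an isometry from $H$ onto the centred elements of $L^2$. We define the linear map $R:L^2\to H$ by $X=\mathbb EX+I(RX)$. It satisfies $\|RX\|_H\le\|X\|$.

As in [2], let $\phi^i\ge0$ be a finite predictable density of the part of $\mathbb P\otimes d\langle M^i\rangle$ that is absolutely continuous with respect to $\nu$. Suppressing $\omega$, set
$$|z|_{M_t}^2=\sum_i\phi^i_t\,(z^i)^2,\qquad V_t=\{z\in\mathbb R^{\mathbb N}:|z|_{M_t}<\infty\}.$$
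For $Z\in H$ we have
$$\big\|\,|Z|_M\big\|_\nu\le\|Z\|_H, \tag{2}$$
and in particular $Z_t\in V_t$ a.e.

**Drivers and $g$-expectations.** A *driver with constant $c>0$* is a $\mathcal P\otimes\mathcal B(\mathbb R^{\mathbb N})$-measurable function $f$ such that, for a.e. $(\omega,t)$,
$$f_t(0)=0,\qquad |f_t(z)-f_t(z')|\le c\,|z-z'|_{M_t}\quad\text{for all }z,z'\in V_t .$$
For $Z\in H$ put
$$G_f(Z)=I(Z)-J(f(Z)).$$
By the lemma in Section 3, each $Q\in L^2$ can be written uniquely as $Q=y+G_f(Z)$ with $(y,Z)\in\mathbb R\times H$. Equivalently, $Z$ and the càdlàg process
$$Y_t=y+\int_0^tZ\,dM-\int_0^tf(Z)\,d\mu$$
form the unique solution of the BSDE
$$Y_t=Q+\int_t^Tf(Z)\,d\mu-\int_t^TZ\,dM .$$
Doob's inequality gives $\sup_t|Y_t|\in L^2$. One writes $\mathcal E_f(Q\mid\mathcal F_t)=Y_t$ and $\mathcal E_f(Q)=y$. In particular,
$$\mathcal E_f(G_f(Z))=0\qquad\text{for all }Z\in H. \tag{3}$$

**Nonlinear expectations.** An *$\mathcal F$-expectation* is a map $\mathcal E:L^2\to\mathbb R$ with three properties.

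- It preserves constants.
- It is strictly monotone: $X\ge X'$ implies $\mathcal E(X)\ge\mathcal E(X')$, with equality only if $X=X'$ a.s.
- For every $Q\in L^2$ and every $t$ there is $\mathcal E_t(Q)\in L^2(\mathcal F_t)$ such that $\mathcal E(1_AQ)=\mathcal E(1_A\mathcal E_t(Q))$ for all $A\in\mathcal F_t$.

The variable $\mathcal E_t(Q)=\mathcal E(Q\mid\mathcal F_t)$ is unique: given two candidates $\eta,\eta'$, take $A=\{\eta>\eta'\}$ and use strict monotonicity. Thus $\mathcal E_T(Q)=Q$ and $\mathcal E_0(Q)=\mathcal E(Q)$. We call $\mathcal E$ *translation invariant* if $\mathcal E_t(Q+q)=\mathcal E_t(Q)+q$ for all $t$, all $Q\in L^2$ and all $q\in L^2(\mathcal F_t)$.

> **Theorem.** Let $p$ be a $\mathcal P\otimes\mathcal B(\mathbb R^{\mathbb N})$-measurable function with values in $[0,\infty]$. Suppose that it is even and subadditive in $z$, and that $p_t(z)\le c|z|_{M_t}$ for some constant $c>0$. (Thus $p$ is a driver.) Let $\mathcal E$ be a translation-invariant $\mathcal F$-expectation such that
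> $$\mathcal E(\eta+X)-\mathcal E(\eta)\le\mathcal E_p(X)\qquad\text{for all }X,\eta\in L^2. \tag{4}$$
> Then there is a real-valued driver $g$ such that, for all $\omega,t,z,z'$,
> $$g_t(0)=0,\qquad|g_t(z)-g_t(z')|\le p_t(z-z'), \tag{5}$$
> and $\mathcal E_t(Q)=\mathcal E_g(Q\mid\mathcal F_t)$ for all $Q\in L^2$ and all $t$. In particular $\mathcal E=\mathcal E_g$.
>
> If $g'$ is any driver with $\mathcal E_{g'}(Q)=\mathcal E(Q)$ for all $Q\in L^2$, then $g'_t=g_t$ on $V_t$ for a.e. $(\omega,t)$.

**This contains the main theorem of [2].** There $p_t(z)=|r_tz|_{M_t}$, where $r$ is a predictable matrix process whose operator norm for $|\cdot|_{M_t}$ is uniformly bounded. We read this expression as $+\infty$ at any $z\notin V_t$ where it is undefined, and set $r=0$ on the exceptional evanescent set. Then $\mathcal E_p$ is Cohen's $\mathcal E^r$, and (4) is $\mathcal E^r$-domination.

Cohen also assumes that $|r_tu|_{M_t}\,|u\,\Delta M_t|<1$ whenever $|u|_{M_t}=1$. Under that assumption, (5) says that $g$ is *uniformly balanced* in his sense, with the same $r$.

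The uniqueness statement has the strongest possible form. Values of $g_t$ outside $V_t$ never enter the BSDE. The normalisation $g_t(0)=0$ is part of the definition of a $g$-expectation in [2]. Without it, one could add to $g$ any bounded function of time with $\mu$-integral zero and leave $Y_0$ unchanged.

## 3. Solving the BSDE

This section does not involve $\mathcal E$.

> **Lemma.** Let $c>0$, $\kappa=2e^{2c^2\mu_T}$ and $X\in L^2$.
>
> (a) If $f$ is a driver with constant $c$, there is a unique $(y,Z)\in\mathbb R\times H$ with $X=y+G_f(Z)$.
>
> (b) If $X=y+I(Z)-J(a)$ with $y\in\mathbb R$, $Z\in H$, $a$ predictable and $|a|\le c|Z|_M$ a.e., then $\|Z\|_H\le\kappa\|X\|$.

*Proof.* Put $\beta=4c^2$ and $w_t=e^{\beta\mu_t}$. We use the equivalent norms $\|Z\|_{H,w}=\|\sqrt w\,Z\|_H$ and $\|a\|_{\nu,w}=\|\sqrt w\,a\|_\nu$.

Let $\tau(x)=\inf\{t:\mu_t\ge x\}$. Since $\mu_{\tau(x)}\ge x$, a change of variables gives
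$$\int_s^T\frac{d\mu_t}{w_t}=\int_{\mu_s}^{\mu_T}e^{-\beta\mu_{\tau(x)}}\,dx\le\frac1{\beta w_s}.$$
Given $a\in L^2(\nu)$, set $U=RJ(a)$ and $L_t=\int_0^twU\,dM$. The isometry and Fubini's theorem give
$$\mathbb E\int_0^T\frac{L_{t-}^2}{w_t}\,d\mu_t=\sum_i\mathbb E\int_0^T(w_sU^i_s)^2\Big(\int_s^T\frac{d\mu_t}{w_t}\Big)d\langle M^i\rangle_s\le\frac1\beta\|U\|_{H,w}^2 .$$
Since $a_t$ is $\mathcal F_{t-}$-measurable and $\mathbb E[L_T\mid\mathcal F_{t-}]=L_{t-}$,
$$\|U\|_{H,w}^2=\mathbb E[L_TJ(a)]=\mathbb E\int_0^TL_{t-}a_t\,d\mu_t\le\beta^{-1/2}\|U\|_{H,w}\|a\|_{\nu,w}.$$
Hence
$$\|RJ(a)\|_{H,w}\le\frac1{2c}\|a\|_{\nu,w}. \tag{6}$$

The equation $X=y+I(Z)-J(a)$ is equivalent to the pair of equations
$$y=\mathbb E[X+J(a)],\qquad Z=RX+RJ(a).$$
By (6) and (2), the map $Z\mapsto RX+RJ(f(Z))$ is a $\frac12$-contraction for $\|\cdot\|_{H,w}$. This proves (a). In (b), the same two inequalities give $\|Z\|_{H,w}\le\|RX\|_{H,w}+\frac12\|Z\|_{H,w}$. Therefore $\|Z\|_H\le2\|RX\|_{H,w}\le\kappa\|X\|$. ∎

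## 4. Proof of the theorem

Write $G=G_p$ and $K=2c\kappa$. We use the axioms through three facts.

**(A)** *$\mathcal E$ is continuous on $L^2$.*

Write $X=y+G(Z)$. By (1), (2) and the lemma,
$$\mathcal E_p(X)=\mathbb E[X+J(p(Z))]\le(1+c\kappa\sqrt{\mu_T})\|X\|.$$
So (4) shows that $\mathcal E$ is Lipschitz.

**(B)** *If $\mathcal E(X)=\mathcal E(X')$ and $X-X'=G(W)-\rho$, where $W\in H$ and $\rho\ge0$, then $\rho=0$.*

By (4) and (3), $\mathcal E(X+\rho)=\mathcal E(X'+G(W))\le\mathcal E(X')=\mathcal E(X)$. Now apply strict monotonicity.

**(C)** *Let $Y_t=\mathcal E_t(Q)$, $t_0<\dots<t_m$ and $A_i\in\mathcal F_{t_i}$. Then*
$$\mathcal E\Big(\sum_{i<m}1_{A_i}(Y_{t_{i+1}}-Y_{t_i})\Big)=0 .$$

For $s\le t$ and $A,A'\in\mathcal F_s$, both $\mathcal E(1_{A'}1_AY_t)$ and $\mathcal E(1_{A'}1_AY_s)$ equal $\mathcal E(1_{A'\cap A}Q)$. Hence $\mathcal E_s(1_AY_t)=1_AY_s$. Translation invariance and $\mathcal E=\mathcal E\circ\mathcal E_s$ then give
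$$\mathcal E\big(\eta+1_A(Y_t-Y_s)\big)=\mathcal E(\eta)\qquad\text{for }\eta\in L^2(\mathcal F_s).$$
Use this to remove the terms of the sum one at a time, starting with the last.

### Step 1. Every nonlinear martingale has a drift

*For $Q\in L^2$ and $Y_t=\mathcal E_t(Q)$, there are $a\in L^2(\nu)$ and $Z\in H$ such that, for each $t$, a.s.,*
$$Y_t=Y_0+\int_0^tZ\,dM-\int_0^ta\,d\mu. \tag{7}$$

Fix $s<t$ and write $Y_t-Y_s=v-d$, where
$$v=Y_t-\mathbb E_sY_t,\qquad d=Y_s-\mathbb E_sY_t .$$
We first show that
$$\|d\|\le K\sqrt{\mu_t-\mu_s}\,\|v\|. \tag{8}$$

For $\varepsilon=\pm1$, apply the lemma to $\varepsilon v$ and the driver $1_{(s,t]}p$. Call the solution $(y,U)$, and put $W=1_{(s,t]}U$. Then
$$y+I(U)=\varepsilon v+J(p(W)),\qquad\|W\|_H\le\kappa\|v\|.$$
The right side of this equation is $\mathcal F_t$-measurable, and $\mathbb E_sv=0$. Applying $\mathbb E_t-\mathbb E_s$ therefore gives
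$$\varepsilon v=\xi_\varepsilon+G(W),\qquad\text{where }\ \xi_\varepsilon=\mathbb E_sJ(p(W))\ge0 .$$
Take $A=\{\varepsilon d>\xi_\varepsilon\}\in\mathcal F_s$. Since $W$ vanishes up to time $s$, we have $1_AW\in H$ and $1_AG(W)=G(1_AW)$. Thus
$$\varepsilon1_A(Y_t-Y_s)=G(1_AW)-(\varepsilon d-\xi_\varepsilon)^+ .$$
By (C), $\mathcal E(1_A(Y_t-Y_s))=\mathcal E(0)$. Apply (B) to these two variables, in the order determined by $\varepsilon$, to get $\varepsilon d\le\xi_\varepsilon$. Hence $|d|\le\xi_1+\xi_{-1}$. By (1) and (2), $\|\xi_\varepsilon\|\le c\kappa\sqrt{\mu_t-\mu_s}\,\|v\|$. This proves (8).

Taking $t=T$ in (8) shows that
$$\|Y_s\|\le b:=(1+K\sqrt{\mu_T})\|Q\|\qquad\text{for all }s.$$
Now take any partition $0=t_0<\dots<t_m=T$, and let $v_i,d_i$ correspond to $(t_i,t_{i+1}]$. By Pythagoras,
$$\|v_i\|^2=\|Y_{t_{i+1}}\|^2-\|Y_{t_i}-d_i\|^2\le\|Y_{t_{i+1}}\|^2-\|Y_{t_i}\|^2+2b\|d_i\|.$$
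Put $S=(\sum_i\|v_i\|^2)^{1/2}$. Summing, and using (8) and Cauchy–Schwarz, gives $S^2\le b^2+2bK\sqrt{\mu_T}\,S$. So $S\le S_0:=b(1+2K\sqrt{\mu_T})$ for every partition.

For a step process $h=\sum_ih_i1_{(t_i,t_{i+1}]}$, with each $h_i$ bounded and $\mathcal F_{t_i}$-measurable, define
$$\ell(h)=\mathbb E\sum_ih_i(Y_{t_i}-Y_{t_{i+1}})=\sum_i\mathbb E[h_id_i].$$
The first sum is unchanged by refining the partition, so $\ell$ is well defined and linear. By (8),
$$|\ell(h)|\le K\sum_i\|h_i\|\sqrt{\mu_{t_{i+1}}-\mu_{t_i}}\,\|v_i\|\le KS_0\|h\|_\nu .$$
The Riesz theorem gives $a\in L^2(\nu)$ with $\ell(h)=\mathbb EJ(ha)$ for all such $h$. Taking $h=1_A1_{(t,T]}$ with $A\in\mathcal F_t$ yields
$$Y_t+\int_0^ta\,d\mu=\mathbb E_t[Q+J(a)].$$
This is (7), with $Z=R(Q+J(a))$.

### Step 2. Comparing two drifts

*If $(a,Z)$ and $(a',Z')$ correspond to $Q$ and $Q'$ as in (7), then*
$$|a-a'|\le p(Z-Z')\quad\text{a.e.} \tag{9}$$

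For $B\in\mathcal P$ put $X_B=I(1_BZ)-J(1_Ba)$, and define $X'_B$ likewise. We claim that
$$\mathcal E(X_B)=\mathcal E(X'_B)=0\qquad\text{for all }B\in\mathcal P. \tag{10}$$
By (7) and (C), this holds for $B=\bigcup_{i<m}A_i\times(t_i,t_{i+1}]$ with $A_i\in\mathcal F_{t_i}$. These sets form an algebra that generates $\mathcal P$. If $B_n$ increases or decreases to $B$, then $X_{B_n}\to X_B$ and $X'_{B_n}\to X'_B$ in $L^2$, by dominated convergence in $H$ and $L^2(\nu)$. So (A) and the monotone class theorem give (10).

Now choose $B=\{a-a'>p(Z-Z')\}$. Then
$$X_B-X'_B=G\big(1_B(Z-Z')\big)-J\big((a-a'-p(Z-Z'))^+\big).$$
By (10) and (B), the last term vanishes. Thus $\nu(B)=0$. Exchanging $Q$ and $Q'$ proves (9).

### Step 3. The driver

Let $Q_0=0,Q_1,Q_2,\dots$ be dense in $L^2$. Fix predictable versions of the corresponding pairs $(a^n,Z^n)$, with $(a^0,Z^0)=(0,0)$. Here $n$ labels the terminal value, not a coordinate. By (9) and (2), the predictable set
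$$\Gamma=\{|a^n|\le p(Z^n)<\infty\text{ for all }n\}$$
has full $\nu$-measure. For $(\omega,t)\in\Gamma$ and $p_t(z)<\infty$, define
$$\boxed{\,g_t(z)=\inf_{n\ge0}\big\{a^n_t+p_t(z-Z^n_t)\big\}\,} \tag{11}$$
and put $g_t(z)=0$ otherwise. The function $g$ is jointly measurable because the infimum is countable.

Each term in (11) is at least $-p_t(Z^n_t)+p_t(z-Z^n_t)\ge-p_t(z)$, and the term $n=0$ equals $p_t(z)$. So $g$ is finite and $g_t(0)=0$.

The inequality in (5) is trivial off $\Gamma$. On $\Gamma$, it follows from subadditivity when $p_t(z)$ and $p_t(z')$ are both finite. If exactly one is infinite, then $p_t(z-z')=\infty$. If both are infinite, then $g_t(z)=g_t(z')=0$. Hence (5) holds everywhere, and $g$ is a driver.

Now let $Q\in L^2$ be arbitrary, with pair $(a,Z)$. By (9), a.e. and for all $n$,
$$a\le a^n+p(Z-Z^n)\le a+2p(Z-Z^n).$$
Therefore $0\le g(Z)-a\le2p(Z-Z^n)$ a.e., for every $n$. By (9) again, part (b) of the lemma applies to
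$$Q-Q_n=\big(\mathcal E(Q)-\mathcal E(Q_n)\big)+I(Z-Z^n)-J(a-a^n).$$
It follows that
$$\|g(Z)-a\|_\nu\le2c\|Z-Z^n\|_H\le K\|Q-Q_n\|\qquad\text{for every }n.$$
By density, $a=g(Z)$ a.e. Equation (7) now says that $Q=Y_0+G_g(Z)$, and that $\mathcal E_t(Q)=\mathcal E_g(Q\mid\mathcal F_t)$ for every $t$.

### Step 4. Uniqueness

Let $g'$ be a driver with $\mathcal E_{g'}=\mathcal E$. Fix a finitely supported vector $z$ with rational entries, and put $W=z1_{\{g(z)>g'(z)\}}\in H$. By (3),
$$\mathcal E(G_{g'}(W))=0=\mathcal E(G_g(W)).$$
On the other hand,
$$G_{g'}(W)-G_g(W)=J\big((g(z)-g'(z))^+\big)\ge0 .$$
Strict monotonicity gives $g(z)\le g'(z)$ a.e., and symmetry gives equality. These vectors $z$ form a countable set that is dense in every $V_t$. For a.e. $(\omega,t)$, both drivers are Lipschitz on $V_t$ and agree on this set, so they agree on $V_t$. ∎

## 5. A remark on translation invariance

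We assumed translation invariance in order to match [2]. It is in fact a consequence of (4), as follows.

Taking $X=\pm k$ constant in (4) gives $\mathcal E(\eta+k)=\mathcal E(\eta)+k$. Uniqueness of conditional expectations gives $\mathcal E_t(k)=k$, and $\mathcal E_t(1_AX)=1_A\mathcal E_t(X)$ for $A\in\mathcal F_t$. Hence $\mathcal E_t$ commutes with pasting along finite $\mathcal F_t$-measurable partitions. For $A\in\mathcal F_t$ we obtain
$$\begin{aligned}\mathcal E(1_A(X+k))&=k+\mathcal E(1_AX-k1_{A^c})\\&=k+\mathcal E(1_A\mathcal E_t(X)-k1_{A^c})=\mathcal E\big(1_A(\mathcal E_t(X)+k)\big).\end{aligned}$$
So $\mathcal E_t(X+q)=\mathcal E_t(X)+q$ for constant $q$, and by pasting for simple $\mathcal F_t$-measurable $q$. Fact (A) did not use translation invariance. It extends the identity $\mathcal E(1_A(X+q))=\mathcal E(1_A(\mathcal E_t(X)+q))$ to all $q\in L^2(\mathcal F_t)$, as required.
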